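# Exact Critical Thermodynamics of a Three-Dimensional Kasteleyn Transition: Spin Ice in a [100] Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin ice in a [100] magnetic field reaches saturation through a Kasteleyn transition, which has been argued to belong to the universality class of the dilute two-dimensional Bose gas. We prove the corresponding form of the free energy for the lattice model itself, and obtain in closed form both the amplitude of the logarithm and the constant that accompanies it. The proof assumes neither a continuum theory nor a condensate. It uses a Lee–Yang property of the nonhermitian transfer matrix to close the equation for the pair correlations with a controlled error.

## I. INTRODUCTION

At a Kasteleyn transition, a frozen state gives way to a dilute liquid of directed strings. In two dimensions the strings are free fermions and the transition is exactly solvable [1]. In three dimensions, which is the upper critical dimension, no such solution is available, and the logarithmic singularities expected there [2] have been derived by approximate methods.

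A magnetic example is spin ice in a [100] field. Jaubert *et al.* [3] treated its strings as world-lines of two-dimensional bosons and proposed that the magnetization obeys

$$M=M_{\rm sat}\,[1-at-bt\ln(1/t)],\qquad t=T/T_{\rm K}-1, \tag{1}$$

with constants to be fitted to simulations. Powell and Chalker [4] showed that the boson Hamiltonian is in fact nonhermitian, and argued from symmetry that the standard critical theory applies nevertheless. Their method leaves the coefficients undetermined, as does the later scaling theory [5]. Canals [6] has recently observed, in work on the cubic ice model, that if the Bose-gas description is granted, the coefficient of the logarithm follows from the mass and density of the strings.

For the continuum Bose gas, the leading term in the energy is due to Schick [7] and the correction to Popov [8]. They were proved by Lieb and Yngvason [9] and by Fournais *et al.* [10], respectively, and a leading-order theorem is known for lattice bosons in three spatial dimensions [11]. These proofs rest on the variational principle for a hermitian Hamiltonian, and so do not cover spin ice.

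Here we prove that the free energy of spin ice has Popov's form, and determine its parameters exactly. To our knowledge, neither such a proof nor the value of the constant term has been given before.

Our starting point is Lieb's idea [12] of treating the ground-state wavefunction, rather than its square, as a probability distribution. This gives a hierarchy of equations, which is usually closed by assuming that correlations factorize [13]. We derive the required factorization from the location of the zeros of a generating polynomial. The underlying theory of stable polynomials was developed for exclusion processes by Borcea, Brändén and Liggett [14], and has also been applied to counting ice states [15] and to the Heisenberg ferromagnet [16].

The rest of this section defines the model and states the results. Section II derives correlation inequalities from the transfer matrix, Section III uses them to close the equation for the pair correlations, and Section IV extracts the critical behaviour. The Appendix treats two isolated strings.

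### A. Spin ice and strings

We take nearest-neighbour spin ice with the ice rules strictly enforced, in a field $h$ along [100]. Flipping a spin relative to the saturated state costs energy $2h/\sqrt3$. The ice rules require each tetrahedron to have the same number $n\in\{0,1,2\}$ of flipped spins on its upper and lower edges, so the flipped spins form directed strings.

We also allow an energy $\Delta$ for each tetrahedron with $n=1$, which models uniaxial pressure [17], and define

$$e^{\mu}=2e^{-(2h/\sqrt3+\Delta)/T},\qquad \theta=\tfrac14e^{2\Delta/T}. \tag{2}$$

After a factor $e^\mu$ per string and layer is extracted, a lone string has weight $\frac12$ for each of its two exits from a tetrahedron, and a tetrahedron with two strings has weight $\theta$. The model of Refs. [3,4] has $\Delta=0$, so that $\theta=\frac14$ and $\mu=(1-T_{\rm K}/T)\ln2$.

Each (100) layer contains $L\times L$ tetrahedra, with periodic boundaries, and the number of layers is sent to infinity first. With $N$ strings the density is $\rho=N/L^2$, and $M/M_{\rm sat}=1-\rho$. We write the free energy per tetrahedron as $f_{\rm sat}-Tp$, where $f_{\rm sat}$ is its value in the saturated state.

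### B. Results

Let $\theta$ lie in a closed subinterval of $(0,1)$, and let $\ell=\ln(1/\mu)$. We prove that for small $\mu>0$ and all $L\ge L_0(\mu)$,

$$\boxed{\;p=\frac{\mu^2}{\pi}\left[\ln\frac8\mu+\frac{\pi\theta}{1-\theta}-\frac32+O\!\left(\frac{\ln^4\ell}{\ell}\right)\right]\;} \tag{3}$$

Here and below, implied constants and the generic constant $K$ depend only on the interval containing $\theta$.

It follows that the magnetization, and the fraction $\phi_2$ of tetrahedra that are fully reversed ($n=2$), satisfy

$$1-\frac{M}{M_{\rm sat}}=\frac{2\mu}{\pi}\left[\ln\frac1\mu+O(\ln^2\ell)\right], \tag{4}$$

$$\phi_2=\frac{\theta\mu^2}{(1-\theta)^2}\left[1+O\!\left(\frac{\ln^2\ell}{\sqrt\ell}\right)\right]. \tag{5}$$

For $\Delta=0$ this gives $\phi_2\simeq\frac49\mu^2$, with no logarithm, and the constants in Eq. (1) are

$$b=\frac{2\ln2}{\pi}\approx0.441,\qquad a=b\left(\ln\frac{8}{\ln2}+\frac\pi3-2\right)\approx0.659. \tag{6}$$

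The value of $b$ holds pointwise, by Eq. (4). That of $a$ is proved for the integral of the magnetization with respect to $\mu$, by Eq. (3).

## II. TRANSFER MATRIX

### A. Generating polynomial

Label the tetrahedra of a layer by $x\in\mathbb Z_L^2$. Each is joined to two in the next layer, which are separated along an axis that alternates between layers. Let $R$ exchange the two coordinates. If we shift the origin and apply $R$ at every step, the successors of $x$ are always $x_0=Rx$ and $x_1=R(x+e_1)$.

We represent a configuration by the monomial $\prod_xz_x^{n_x}$. The transfer matrix $\mathcal T$ then acts on each factor by

$$1\to1,\qquad z_x\to\tfrac12(z_{x_0}+z_{x_1}),\qquad z_x^2\to\theta z_{x_0}z_{x_1}. \tag{7}$$

This matrix is primitive at fixed $N$. To see this, cover the spins by "resting" lines, which always step to $x_0$, and "moving" lines, which always step to $x_1$. All lines close after $2L$ steps, and two lines may exchange occupations where they cross. The moving line starting at $x$ crosses the resting lines starting at $x$, $x+e_1$ and $x+e_1+e_2$, so the crossings connect all lines. Hence $\mathcal T^{2L}$ is irreducible and has a positive diagonal.

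There is therefore a unique leading eigenvector $\Psi(z)$, which is translation invariant and has positive coefficients. We normalize it by $\Psi(\mathbf 1)=1$, so that its coefficients give the distribution of the $n_x$ at a free (100) surface. Writing its eigenvalue as $\lambda_N=e^{-N\varepsilon}$, we have

$$p=\max_N\ \rho\,(\mu-\varepsilon). \tag{8}$$

### B. Stability

A polynomial is *stable* if it is nonzero whenever all its variables have positive imaginary part. We use the following standard facts [14]. Elementary symmetric polynomials are stable. Differentiation, positive rescaling or identification of variables, and limits at bounded degree all preserve stability, unless the result vanishes identically. Finally, by the Grace–Walsh–Szegő theorem, so does the replacement

$$P_0+P_1z+P_2z^2\ \to\ P_0+\tfrac12P_1(z'+z'')+P_2z'z'', \tag{9}$$

where the $P_i$ depend on the other variables.

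Putting $z'=(1+\alpha)z$ and $z''=(1-\alpha)z$, with $0\le\alpha<1$, shows that $P_2$ may be multiplied by any number in $(0,1]$. Thus $\mathcal T$ preserves stability. Applying it repeatedly to the degree-$N$ part of $\prod_x(1+z_x)^2$ shows that $\Psi$ is stable.

Applying $\mathcal T^\tau$ to the whole product and setting all $z_x$ equal gives a polynomial with real zeros, whose coefficients are therefore log-concave. As $\tau\to\infty$ this gives $\lambda_N^2\ge\lambda_{N-1}\lambda_{N+1}$. Since $\lambda_0=1$, it follows that $\varepsilon$ is nondecreasing in $N$.

### C. Correlation inequalities

Let $P$ be any homogeneous stable polynomial with nonnegative coefficients. For positive $z$, and with $\partial_x=\partial/\partial z_x$, define

$$\rho_x=\frac{\partial_xP}{P},\qquad G_{xy}=\frac{\partial_x\partial_yP}{P},\qquad C_{xy}=\rho_x\rho_y-G_{xy}=-\partial_y\rho_x. \tag{10}$$

At $z=\mathbf 1$, these are the density, the pair density, and minus its connected part. A superscript $x$ means that $P$ is replaced by $\partial_xP$, which is again stable. For example, $G_{xy}=\rho_x\rho_y^x$.

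For real $u$, factorize $P(sz+u)=P(z)\prod_j(s+\nu_j)$. By stability the $\nu_j$ are real. They lie between the smallest and largest of the $u_y/z_y$, because $P$ cannot vanish when all its arguments have the same sign.

For ${\rm Im}\,s>0$, the function $\rho_x(sz+u)$ has nonpositive imaginary part, being the logarithmic derivative of a polynomial with no zeros in the upper half-plane. Its poles are therefore simple, with positive residues. By homogeneity,

$$\rho_x(z+tu)=\rho_x(z)\int\frac{d\omega(\nu)}{1+t\nu}, \tag{11}$$

where $\omega$ is a probability measure on the $\nu_j$. We need four consequences. The monotonicity and convexity in the first two are familiar from the theory of stable polynomials [18].

First, take $u$ to be the unit vector at $y$, so that $\nu_j\ge0$ and $\sum_j\nu_j=\rho_y$. Differentiating Eq. (11), and using $G_{xy}\ge0$ and Euler's identity, gives

$$0\le C_{xy}\le\rho_x\rho_y,\qquad \sum_yC_{xy}z_y=\rho_x,\qquad \rho^x_y\le\rho_y, \tag{12}$$

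$$0\le\partial_y^2\rho_x\le2\rho_yC_{xy}. \tag{13}$$

Second, for general $u$, Eq. (11) shows that the matrix $\partial_y\partial_{y'}\rho_x=-\partial_xC_{yy'}$ is positive semidefinite. Hence the quadratic form $u\cdot Cu=\sum_j\nu_j^2\ge0$ is nonincreasing in every $z_x$.

Third, let $\bar\rho=\max_y\rho_y$. The same positivity and Eq. (13) give $|\partial_y\partial_{y'}\rho_x|\le\bar\rho\,(C_{xy}+C_{xy'})$, while $C_{xy}C_{xy'}\le\bar\rho\rho_xC_{xy}$. At $z=\mathbf 1$, therefore, for every displacement $r$,

$$\sum_y|\partial_y\partial_{y+r}\ln\rho_x|\le3\bar\rho. \tag{14}$$

Fourth, if all $|u_y|\le1$, then for complex $|t|\le\frac12$ we have analytic functions of $t$ obeying

$$|\rho_x(\mathbf 1+tu)|\le2\rho_x(\mathbf 1),\qquad |G_{xx}(\mathbf 1+tu)|\le4G_{xx}(\mathbf 1). \tag{15}$$

Now let $\mathcal B$ be the box $\frac12\le z_x\le2$. For $P=\Psi$ and $z\in\mathcal B$, monotonicity and homogeneity give

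$$\tfrac12\rho\le\rho_x(z)\le2\rho,\qquad u\cdot C(z)u\le4\,u\cdot C(\mathbf 1)u. \tag{16}$$

### D. Contact weights

From here until Section IV C, we take $\rho$ small, $\ell=\ln(1/\rho)$, and $L\ge L_0(\rho)$. The threshold $L_0$ can be chosen uniformly when $\rho$ is bounded away from zero.

Given $0\le a_x\le K$, let $\Psi_a$ be obtained from $\Psi$ by including a factor $e^{-a_x}$ whenever $n_x=2$. It is stable, by Section II B. We show that, throughout $\mathcal B$,

$$\rho_y[\Psi_a]=e^{O(\rho)}\rho_y[\Psi],\qquad G_{yy'}[\Psi_a]=e^{-a_y\delta_{yy'}+O(\rho)}\,G_{yy'}[\Psi]. \tag{17}$$

Take $P=\Psi_{sa}$ with $0\le s\le1$, so that

$$\partial_s\ln P=-\tfrac12\sum_xa_xz_x^2G_{xx}. \tag{18}$$

By Eq. (13), $\partial_yG_{xx}=\partial_x^2\rho_y-2\rho_xC_{xy}$ has modulus at most $2\rho_xC_{xy}$. Differentiating Eq. (18) and summing with Eq. (12) then gives $|\partial_s\ln\rho_y|\le K\bar\rho$. Hence $\bar\rho$ stays below $3\rho$, which proves the first relation.

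The polynomial $\partial_yP$ obeys Eq. (18) with $G^y_{xx}$ in place of $G_{xx}$ and an additional term $-a_yz_y\rho_y^y$. The same estimate gives $|\partial_s\ln\rho^y_{y'}+a_y\delta_{yy'}|\le K\rho$, which proves the second.

## III. PAIR CORRELATIONS

### A. Exact equation

We divide the step in Eq. (7) into two stages. The first applies the contact weight, taking $\Psi$ through the polynomials $\Psi_s$ with all $a_x=s$, for $0\le s\le s_*=\ln(1/\theta)$. The second moves the strings and conserves probability.

For $\Psi_s$ at $z=\mathbf 1$, let $q_s=G_{00}$ and $w_s(k)=\rho^{-1}\sum_rC_{0r}e^{ik\cdot r}$. We omit the subscript when $s=0$. The surface structure factor is $S(k)=1-w(k)$, and Section II C gives $0\le w\le1$. With $\langle\cdot\rangle=L^{-2}\sum_k$, the identity $C_{00}=\rho^2-q$ becomes the sum rule

$$\rho=q/\rho+\langle w\rangle. \tag{19}$$

Since $\lambda_N=\Psi_{s_*}(\mathbf 1)$, Eqs. (17) and (18) give

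$$\varepsilon=\frac1{2\rho}\int_0^{s_*}q_s\,ds=\frac{(1-\theta)q}{2\rho}\,[1+O(\rho)]. \tag{20}$$

Let $\mathcal D_k=\sum_{y,y'}e^{ik\cdot(y-y')}\partial_y\partial_{y'}$, evaluated at $z=\mathbf 1$. It is the sum of the second derivatives along $u_y=\cos k\cdot y$ and $u_y=\sin k\cdot y$, and $\mathcal D_k\ln\Psi_s=-Nw_s$. Applying it to Eq. (18) gives

$$\partial_sw_s=\frac{q_s}{\rho}I_s,\qquad I_s(k)=\frac{1}{2L^2q_s}\sum_x\mathcal D_k\big(z_x^2G_{xx}[\Psi_s]\big). \tag{21}$$

The first stage therefore takes $w$ to $w+2\varepsilon I$, where $I$ is the average of $I_s$ with weight $q_s$.

Write $c_i=\cos^2(k_i/2)$. In the second stage, the separation of two strings in different tetrahedra takes a random step with characteristic function $c_1$. For two strings in the same tetrahedron, the characteristic function is instead $\cos k_1=c_1-(1-c_1)$. Because $\Psi$ is an eigenvector,

$$w(Rk)=c_1[w(k)+2\varepsilon I(k)]+2\varepsilon\beta(1-c_1), \tag{22}$$

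where $\beta=q_{s_*}/(2\varepsilon\rho)=\theta/(1-\theta)+O(\rho)$. Using this twice, with $A=c_1c_2$, gives the exact equation

$$(1-A)\,w(k)=2\varepsilon\,[A\,I(k)+c_2I(Rk)+\beta(1-A)]. \tag{23}$$

All three- and four-string correlations are contained in $I$.

### B. Preliminary bounds

Equation (15) and Cauchy's estimate give $|I|\le K$. Since $1-A$ is comparable to $k^2$ throughout the Brillouin zone, Eqs. (22) and (23) imply

$$w(k)\le K\varepsilon/k^2,\qquad |w(Rk)-w(k)|\le K\varepsilon. \tag{24}$$

For large wavevectors we use a bound in real space,

$$I(k)=1+\sum_rj(r)e^{ik\cdot r},\qquad |j(r)|\le6\rho. \tag{25}$$

It suffices to prove this for each $I_s$. Let $\gamma_y=-\partial_y\ln G_{00}=\rho_y-\rho_y^{00}$, so that $0\le\gamma_y\le\rho$ and $\sum_y\gamma_y=2$. Carrying out the derivatives in Eq. (21) gives

$$j(r)=-\gamma_r-\gamma_{-r}+\tfrac12\sum_y\left(\gamma_y\gamma_{y+r}+\partial_y\partial_{y+r}\ln G_{00}\right).$$

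Applying Eq. (14) to both factors of $G_{00}=\rho_0\rho_0^0$ yields Eq. (25).

### C. Factorization at contact

The central step is to show that the contact density is proportional to the square of the local density, even in an arbitrary bounded potential $\ln z_x$. Precisely,

$$G_{yy}(z)=\tfrac12\sigma\,\rho_y(z)^2\,[1+O(\ln\ell/\ell)]\qquad\text{for } P=\Psi,\ z\in\mathcal B, \tag{26}$$

with $\sigma$ independent of $y$ and $z$. We prove this by following the two strings backwards, for a time short enough that the other strings have little effect on them.

Set $\zeta_x=\frac12(z_{x_0}+z_{x_1})$ and $e^{-a_x}=\theta z_{x_0}z_{x_1}/\zeta_x^2$. Then $\zeta\in\mathcal B$, $0\le a_x\le K$, and the eigenvalue equation reads $\lambda_N\Psi(z)=\Psi_a(\zeta)$.

Consider differentiating the factor in Eq. (7) that belongs to tetrahedron $x$. One derivative, with respect to either $z_{x_0}$ or $z_{x_1}$, acts on $\Psi_a(\zeta)$ at fixed $a$ as $\frac12\partial_x+O(1)\partial_x^2$. One derivative with respect to each acts as $\frac12\theta e^{a_x}\partial_x^2$, and two with respect to the same variable give zero. By Eq. (12), the terms $O(1)\partial_x^2$ have relative size $O(\rho)$.

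We can then remove $a$ using Eq. (17). With $\tilde G_{xx'}=(1+\delta_{xx'})G_{xx'}$, the result is

$$\rho_y(z)=e^{O(\rho)}\,\mathbb E[\rho_X(\zeta)],\qquad \tilde G_{yy'}(z)=e^{O(\rho)}\,\mathbb E[\tilde G_{XX'}(\zeta);\ \text{survival}]. \tag{27}$$

Here walkers at $y$ and $y'$ step to uniformly chosen predecessors $X$ and $X'$. Their choices are independent unless $y=y'$, in which case they take different predecessors. If $X=X'$, the pair survives with probability $\theta$.

Iterate Eq. (27) for $\tau=\lfloor1/(\rho\ell)\rfloor$ steps, starting from $y=y'$. The prefactors accumulate to $e^{O(1/\ell)}$, and the final argument, still called $\zeta$, lies in $\mathcal B$. Let $f_x$ be the final distribution of a single walker. We show in the Appendix that the pair survives with probability

$$\sigma=\frac{\pi}{(1-\theta)\ell}\,[1+O(\ln\ell/\ell)], \tag{28}$$

and that, given survival, its distribution is within $O(\ln\ell/\ell)$ of $f_xf_{x'}$ in total variation. Since $\tilde G\le8\rho^2$ and $\sum_xf_x^2=O(1/\tau)$, we obtain

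$$2G_{yy}(z)=\sigma\left[\rho_y(z)^2-f\cdot C(\zeta)f+O(\rho^2\ln\ell/\ell)\right]. \tag{29}$$

At $z=\mathbf 1$ this gives $q\le K\rho^2/\ell$, and so $\varepsilon\le K\rho/\ell$. Equations (16) and (24), together with $|\hat f(k)|^2\le e^{-\tau k^2/K}$, now give

$$0\le f\cdot C(\zeta)f\le K\rho\left\langle\min\!\left(1,\frac{\rho}{\ell k^2}\right)e^{-\tau k^2/K}\right\rangle=O\!\left(\frac{\rho^2\ln\ell}{\ell}\right).$$

This proves Eq. (26). It also shows that $\varepsilon$ is comparable to $\rho/\ell$.

### D. Closure

Let $\eta=\ln^3\ell/\ell$. We now deduce that, uniformly in $k$,

$$I(k)=[1-w(k)]^2+O(\eta). \tag{30}$$

For real $u$ with $|u_y|\le1$, let $F(t)$ be the value of $G_{xx}[\Psi_s]/q_s-\rho_x[\Psi]^2/\rho^2$ at $z=\mathbf 1+tu$. By Eq. (15), it is analytic and bounded by 8 for $|t|\le\frac12$. By Eqs. (17) and (26), it is $O(\ln\ell/\ell)$ for real $t$ in that range.

On $[-\frac14,\frac14]$, the Taylor polynomial of $F$ of degree $d=\lceil\log_2\ell\rceil$ differs from $F$ by $O(1/\ell)$. Bernstein's inequality bounds the first two derivatives of this polynomial at zero by $Kd^2$ times its maximum on the interval. Thus $F'(0)$ and $F''(0)$ are $O(\eta)$, while $F(0)=0$.

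To this accuracy we may replace $G_{xx}/q_s$ by $\rho_x^2/\rho^2$ in Eq. (21). Because $\sum_xz_x\rho_x=N$ identically, only first derivatives of $z_x\rho_x$ contribute to $\sum_x\mathcal D_k(z_x\rho_x)^2$. Along either plane wave $u$, this derivative is $\rho(1-w)u_x$. Equation (30) follows.

## IV. CRITICAL BEHAVIOUR

### A. Structure factor

Define $\epsilon_k=(1-A)/4\simeq k^2/16$ and $v=\epsilon_k/\varepsilon$. Equations (23), (24) and (30) give

$$vw=(1-w)^2+O(\eta+k^2), \tag{31}$$

which is the long-wavelength form of Lieb's equation [12], with a bound on its error.

Without the error term, the root in $[0,1]$ is $W(v)=1+v/2-\sqrt{v+v^2/4}$. We have $vw-(1-w)^2=(w-W)(v+2-w-W)$, and the last factor is at least $(v+\sqrt v)/2$. Hence

$$|w-W(v)|\le K\,\frac{\eta+k^2}{v+\sqrt v}. \tag{32}$$

Up to this error, the surface structure factor is

$$S(k)=\frac{2\epsilon_k}{\epsilon_k+E_k},\qquad E_k=\sqrt{\epsilon_k^2+4\varepsilon\epsilon_k}. \tag{33}$$

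Here $E_k$ is the Bogoliubov dispersion for mass 8 and chemical potential $2\varepsilon$. For $\eta\ll v\ll1$, we obtain the linear law $S\simeq|k|/(4\sqrt\varepsilon)$ expected from a Goldstone mode.

### B. Equation of state

To evaluate the sum rule, put $\delta=\rho\ell$ and $D=1-(1-\delta)A$, and split

$$w=\frac{(1-A)w}{D}+\frac{\delta Aw}{D}.$$

For the first part we use Eq. (23). The Fourier coefficients of $A/D$ and $c_2/D$ are nonnegative, and in each case sum to $1/\delta$. By Eq. (25), replacing $I$ by 1 therefore changes the average by $O(\varepsilon\rho/\delta)=O(\varepsilon/\ell)$.

For large $L$ the remaining sums can be replaced by integrals. Using $\int\frac{dk_1}{2\pi}(1-\alpha c_1)^{-1}=(1-\alpha)^{-1/2}$ and the expansion of the complete elliptic integral, we find, up to $O(\delta\ell)$,

$$\left\langle\frac1D\right\rangle=\frac1\pi\ln\frac{16}{\delta},\qquad\left\langle\frac{1-A}{D}\right\rangle=1,\qquad\left\langle\frac{1-c_2}{D}\right\rangle=\frac2\pi.$$

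Since $A+c_2=2-(1-A)-(1-c_2)$, this gives

$$\left\langle\frac{(1-A)w}{D}\right\rangle=2\varepsilon\left[\frac2\pi\ln\frac{16}{\delta}-\frac2\pi-1+\beta+O(1/\ell)\right]. \tag{34}$$

For the second part we use Eq. (32). Let $V=\delta/(4\varepsilon)$, which is of order $\ell^2$. Then $\delta A/D=V/(V+v)+O(\delta)$, and the measure $d^2k/(2\pi)^2$ becomes $(4\varepsilon/\pi)\,dv$ with relative corrections $O(k^2)$. These corrections, and the term $k^2$ in Eq. (32), contribute $O(\varepsilon\delta\ell)$. The term $\eta$ contributes $O(\varepsilon\eta\ln V)$.

The difference $W-1/(1+v)$ is $O((1+v)^{-2})$. Substituting $v=(1-W)^2/W$ shows that its integral over $v>0$ is $-\frac12$. Therefore

$$\left\langle\frac{\delta Aw}{D}\right\rangle=\frac{4\varepsilon}{\pi}\left[\ln V-\frac12+O(\eta\ln\ell)\right]. \tag{35}$$

When Eqs. (20), (34) and (35) are inserted in Eq. (19), the scale $\delta$ cancels, leaving

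$$\rho=\frac{4\varepsilon}{\pi}\left[\ln\frac4\varepsilon+\frac{\pi\theta}{1-\theta}-\frac32+O\!\left(\frac{\ln^4\ell}{\ell}\right)\right]. \tag{36}$$

### C. Free energy and magnetization

It remains to take the maximum in Eq. (8), and we return to $\ell=\ln(1/\mu)$. Densities $\rho\le\mu$ give at most $\mu^2$, which is smaller than Eq. (3). Densities $\rho\ge\sqrt\mu$ have $\varepsilon>\mu$, by Eq. (36) and the monotonicity of $\varepsilon$.

Between these limits, $\ln(1/\rho)$ is comparable to $\ell$. Write $\varepsilon=\mu(1+\xi)/2$, where only $|\xi|<1$ is relevant, and let $B=\ln(8/\mu)+\pi\theta/(1-\theta)-\frac32$. Then

$$\rho(\mu-\varepsilon)=\frac{\mu^2}{\pi}(1-\xi^2)\left[B-\ln(1+\xi)+O\!\left(\frac{\ln^4\ell}{\ell}\right)\right].$$

The bound $(1-\xi^2)[B-\ln(1+\xi)]\le B-B\xi^2+K|\xi|\le B+O(1/\ell)$ gives the upper estimate in Eq. (3). Choosing the allowed density closest to $2\mu B/\pi$ gives $\xi=O(1/\ell)$, and hence the lower estimate. This completes the proof of Eq. (3).

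The function $p$ is convex in $\mu$ and in $\ln\theta$. The bulk averages $1-M/M_{\rm sat}$ and $\phi_2$ therefore lie between the corresponding backward and forward difference quotients. A step $\mu\ln^2\ell/\ell$ in $\mu$ gives Eq. (4), and a step $\ln^2\ell/\sqrt\ell$ in $\ln\theta$ gives Eq. (5).

## V. DISCUSSION

We have obtained the free energy of spin ice near its Kasteleyn transition directly from the transfer matrix. The result has the form of Popov's pressure for two-dimensional bosons [8,19],

$$p\simeq\frac{m\mu^2}{8\pi}\left[\ln\frac{4}{m\mu a_{\rm s}^2}-2\gamma_{\rm E}-\frac12\right],$$

where $\gamma_{\rm E}$ is Euler's constant. The mass is $m=8$, and for $\Delta=0$ the scattering length is $a_{\rm s}=\frac14e^{1/2-\gamma_{\rm E}-\pi/6}\approx0.137$, in units of the spacing of tetrahedra within a layer.

This establishes the thermodynamic prediction of Refs. [3,4], and shows that the directed hopping leaves even the Bogoliubov correction in its standard form. For bosons, the next term in the bracket is of order $1/\ell$ [19], so we expect the error in Eq. (3) to be optimal apart from the factor $\ln^4\ell$.

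Several predictions of the boson picture remain unproved here. We have not shown that monopoles are deconfined or that bulk correlations are dipolar: Eq. (33) concerns a free surface, and does not extend to $k\to0$ at fixed density. Our error term is also too large to give the coefficient $a$, or the heat capacity, pointwise in temperature. Finally, we have excluded violations of the ice rules, which round the transition.

## APPENDIX: TWO ISOLATED STRINGS

Here we prove the two properties of the walkers used in Section III C. We take $L>2\tau$, so that the periodic boundaries play no role.

Two independent walkers that start together coincide after $j$ steps with probability $g_j=2/(\pi j)+O(j^{-2})$, a product of two central binomial probabilities. Let $r_n$ be the probability that they do not meet in steps $1,\dots,n$. Following Dvoretzky and Erdős [20], we decompose according to the last meeting, which gives $\sum_{j=0}^ng_jr_{n-j}=1$. Since $r_n$ is nonincreasing, with $n'=n\lceil\ln n\rceil$ we have

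$$r_n\sum_{j\le n}g_j\le1\le r_n\sum_{j\le n'}g_j+\sum_{n'-n<j\le n'}g_j.$$

Hence $r_n=\frac{\pi}{2\ln n}[1+O(\ln\ln n/\ln n)]$.

The walkers of Eq. (27) always separate after meeting, whereas independent walkers do so with probability $\frac12$. If killing is ignored, the intervals between their meetings are therefore independent, and each exceeds $n\ge1$ with probability $2r_n$. The number $\mathcal N$ of meetings in $n$ steps satisfies

$$1-(1-2r_n)^{j+1}\le\mathbb P(\mathcal N\le j)\le2(j+1)\,r_{\lfloor n/(j+1)\rfloor}.$$

The survival probability is $\sigma_n=\mathbb E\,\theta^{\mathcal N}=(1-\theta)\sum_j\theta^j\,\mathbb P(\mathcal N\le j)$. Terms with $j>\ln n$ contribute at most a negative power of $n$, so

$$\sigma_n=\frac{\pi}{(1-\theta)\ln n}\left[1+O\!\left(\frac{\ln\ln n}{\ln n}\right)\right].$$

Setting $n=\tau$ gives Eq. (28).

To find the final distribution, let $\tau'=\lfloor\tau/\ell^4\rfloor$. Modify the process so that pairs alive at step $\tau'$ continue as independent walkers, with no killing. The two processes agree unless a living pair meets at some step in $[\tau',\tau]$. Each such meeting is fatal with probability $1-\theta$, so this event has probability at most

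$$\frac{\sigma_{\tau'-1}-\sigma_\tau}{1-\theta}=O\!\left(\frac{\sigma_\tau\ln\ell}{\ell}\right).$$

If killing is ignored, each walker by itself performs a free walk. Its mean distance at step $\tau'$ from an independent free walker with the same origin is thus $O(\sqrt{\tau'})$. Moving the starting point of a free walk by a distance $d$ changes its distribution after $\tau-\tau'$ steps by $O(d/\sqrt\tau)$ in total variation.

The final distribution of the modified process is therefore within $O(\ell^{-2})=O(\sigma_\tau/\ell)$ of $\sigma_{\tau'}f_xf_{x'}$. Dividing by $\sigma_\tau$ gives the required bound $O(\ln\ell/\ell)$.
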